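\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\asdimB}{\operatorname{asdim}_{\mathsf B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}

\title{A short proof of the rank bound for commutative monoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Wang, Yu, and Zhu: the rank
of a finitely generated commutative monoid bounds the asymptotic dimension of
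each of its bounded-to-one actions, with uniform control. The cover comes from
a single local rule on the group completion, which accepts arbitrary inputs and
so treats free and periodic points alike. The rule is built by a finite
minimization and verified by counting. It also gives the Borel version of the
bound directly.
\end{abstract}

\maketitle

\section{Introduction}

One of the aims of Borel combinatorics is to decide which orbit equivalence
relations are \emphd{hyperfinite}, that is, are unions of increasing sequences
of Borel equivalence relations with finite classes. Hyperfiniteness is known
for a single countable-to-one Borel map, by Dougherty, Jackson, and Kechris
\cite{DJK94}, and for Borel actions of countable abelian groups, by Gao and
Jackson \cite{GJ15}. Shinko, Weilacher, and Yu \cite{SWY} extended the latter
result to bounded-to-one actions of countable commutative monoids.

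They also asked whether, for a finitely generated monoid, such an action has
finite asymptotic dimension, and whether the rank $n$ of the monoid is an upper
bound \cite[Question~5.17]{SWY}. Ruijun Wang \cite{Wang} obtained the bound
$(3^{n+1}-3)/2$. Independently, Jinmin Wang, Jing Yu, and Jingming Zhu
\cite{WYZ} obtained the bound $n$. The purpose of this paper is to give a
simpler proof of their theorem.

\subsection{Main results}

Let $M$ be a commutative monoid with a finite generating set $S$. Its
\emphd{rank} $\rk(M)$ is the torsion-free rank of its group completion
$M^{\gp}$. The \emphd{Schreier graph} of an action $M\curvearrowright X$ joins
$x$ to $sx$ for all $x\in X$ and $s\in S$. We write $d$ for the path metric of
this undirected graph, allowing the value $\infty$. The action is
\emphd{bounded-to-one} if, for some integer $K$, each map $x\mapsto sx$ with
$s\in S$ is at most $K$-to-one.

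The \emphd{$r$-components} of a set $V\subseteq X$ are the classes of the
equivalence relation on $V$ generated by the pairs at distance at most $r$. We
write $\asdim(M\curvearrowright X)\le n$ if, for each integer $r\ge1$, there
are a cover $V_0,\dots,V_n$ of $X$ and a finite bound for the diameters of all
$r$-components of the sets $V_i$. Regarded as a function of $r$, this bound is
a \emphd{control function}.

\begin{theorem}[Wang--Yu--Zhu \cite{WYZ}]\label{thm:rank}
Let $M$ be a commutative monoid with finite generating set $S$, and let
$K\ge1$ be an integer. If $M\curvearrowright X$ is an action in which every
$s\in S$ is at most $K$-to-one, then
\[
 \asdim(M\curvearrowright X)\le\rk(M),
\]
with a control function depending only on $M,S,K$. Equality holds for the
translation action of $M$ on $M^{\gp}$.
\end{theorem}

In particular, taking $M=\N^k$ gives the bound $k$ for the graph of $k$
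commuting bounded-to-one maps.

\subsection{Borel corollaries}

For a Borel action on a standard Borel space, $\asdimB$ is defined by requiring
the sets $V_i$ to be Borel. In \cite{WYZ}, the next statement is deduced from
Theorem~\ref{thm:rank} and the equality $\asdimB=\asdim$ of
\cite[Corollary~5.16]{SWY}. Our construction gives it without that equality.

\begin{corollary}[Wang--Yu--Zhu \cite{WYZ}]\label{cor:borel}
If the action in Theorem~\ref{thm:rank} is a Borel action on a standard Borel
space, then $\asdimB(M\curvearrowright X)\le\rk(M)$, with the same control
function.
\end{corollary}

As observed in \cite{WYZ}, this corollary and the union theorem of
\cite[Theorem~1.10]{CJMST23} recover the hyperfiniteness theorem of \cite{SWY}.

\subsection{Relation to earlier work}

The proofs in \cite{WYZ} and \cite{Wang} share a plan. They reduce to a
cancellative monoid with torsion-free completion, split $X$ into a locally free
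part and a periodic part, treat the periodic part by induction on the rank, and
glue the covers. In \cite{WYZ}, the reduction uses R\'edei's theorem and
Kasprowski's theorem on quotients by finite groups. The free part rests on the
sharp bound for the dynamic asymptotic dimension of free $\Z^n$-actions. Austad
and B\"onicke \cite{AB} have since given a direct proof of that bound, as a case
of a theorem on principal ample groupoids. Their argument needs freeness, so it
replaces only this one ingredient.

Our proof has no reduction, splitting, induction on the rank, or gluing, and
the upper bound uses no theorem of dimension theory. We do keep one device from
\cite{SWY,Wang,WYZ}: a local rule on $M^{\gp}$ is run on $X$ by moving its
window into $M$ and reading a coloring of a power of the Schreier graph.

The rule is a variant of ball carving, a method from distributed computing
\cite{AGLP89}. Papasoglu \cite{Pap23} bounded asymptotic dimension by the degree
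of growth by passing to successively thinner separating sets. Carving proofs of
such bounds are due to Bernshteyn and Yu \cite{BY} and, in deterministic form,
to Greb\'ik, Marks, Rozho\v n, and Shinko \cite{GMRS} and to Austad and
B\"onicke \cite{AB}. In the deterministic scheme, balls removed at the same time
must be disjoint, which is where freeness is needed. We replace balls by pieces
satisfying a Hall-type inequality that survives arbitrary overlaps. The way we
obtain this inequality from a minimizer and pass it to unions is modeled on
Petridis's proof of Pl\"unnecke's inequality \cite{Pet12}. Covers for non-free
group actions were constructed earlier by Bartels \cite{Bar17}, with
multiplicity bounded in terms of a doubling constant; see also Hirshberg and Wu
\cite{HW}.

\section{Algebraic preliminaries on monoids}\label{sec:pre}

Fix $M$ and $S$, and put $\Gamma=M^{\gp}$ and $n=\rk(M)$. Let
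$\iota\colon M\to\Gamma$ be the natural homomorphism, which need not be
injective. By the construction of the group completion, each element of
$\Gamma$ is a fraction $\iota(a)\iota(b)^{-1}$ with $a,b\in M$, and
\begin{equation}\label{eq:kernel}
 \iota(a)=\iota(b)\quad\Longleftrightarrow\quad ca=cb\text{ for some }c\in M.
\end{equation}
Give $\Gamma$ the word length $|\cdot|_\Gamma$ and the word metric defined by
$\iota(S)\cup\iota(S)^{-1}$, and put $B(t)=\{g\in\Gamma:|g|_\Gamma\le t\}$. We
have $\Gamma\cong\Z^n\oplus H$ with $H$ finite, and
$B(t)\subseteq[-Ct,Ct]^n\times H$ for a constant $C$. Hence
\begin{equation}\label{eq:growth}
 |B(t)|=O(t^n)\qquad(t\to\infty).
\end{equation}
The rank enters the upper bound only through this estimate. The other algebraic
fact we need is that balls of $\Gamma$ can be lifted to $M$.

\begin{lemma}\label{lem:lift}
For every $t\ge0$ there is a map $\mu\colon B(t)\to M$ such that
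$\mu(\iota(s)g)=s\mu(g)$ whenever $s\in S$ and $g,\iota(s)g\in B(t)$.
\end{lemma}

\begin{proof}
Write the finitely many $g\in B(t)$ over a common denominator, as
$g=\iota(a_g)\iota(q)^{-1}$. For each pair $(s,g)$ in the statement,
$a_{\iota(s)g}$ and $sa_g$ have the same image under $\iota$. By
\eqref{eq:kernel}, they become equal after multiplication by some
$c_{s,g}\in M$. Let $c$ be the product of these finitely many elements, and put
$\mu(g)=ca_g$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

We first state the local rule and then deduce the main results from it. The
rule is constructed in Section~\ref{sec:rule}.

\subsection{The local rule}

Write $[m]=\{1,\dots,m\}$. The rule reads a labeling $z\colon\Gamma\to[m]$
through a finite window. It gives each point one of $n+1$ colors, together with
a label that occurs nearby. Close points of the same color receive the same
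label.

\begin{proposition}\label{prop:rule}
For every integer $r\ge1$ there is an integer $D\ge0$ with the following
property. For every $m\ge1$ there are an integer $w\ge D$ and a map
\[
 \varphi\colon[m]^{B(w)}\longrightarrow\{0,\dots,n\}\times[m]
\]
such that, for every $z\colon\Gamma\to[m]$, the function
$\varphi_z(g)=\varphi\bigl((z(gu))_{u\in B(w)}\bigr)$ on $\Gamma$ satisfies:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\varphi_z(g)=(i,k)$, then $z(v)=k$ for some $v\in gB(D)$;
\item if $\varphi_z(g)=(i,k)$, $\varphi_z(h)=(i,k')$, and $h\in gB(r)$, then
$k=k'$.
\end{enumerate}
\end{proposition}

Two features matter. The labeling $z$ is arbitrary, so it may be periodic or
even constant. Also, $D$ is fixed before $m$, so in the application we can use
enough labels to tell apart all points of $X$ within distance $2D+r$ of each
other.

\subsection{Transfer to the action}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
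Fix an integer $r\ge1$. Take $D$ from Proposition~\ref{prop:rule}, put
\[
 m=\bigl(1+|S|(K+1)\bigr)^{2D+r},
\]
and take the corresponding $w$ and $\varphi$. Let $\mu\colon B(w+r)\to M$ be
given by Lemma~\ref{lem:lift}, and let $\ell$ be the length of a word in $S$
representing $\mu(1)$. These choices depend only on $M,S,K,r$.

The Schreier graph has degree at most $|S|(K+1)$, so its balls of radius $2D+r$
have at most $m$ points. Greedy coloring gives $\lambda\colon X\to[m]$ with
\begin{equation}\label{eq:lambda}
 0<d(x,y)\le 2D+r\quad\Longrightarrow\quad\lambda(x)\ne\lambda(y).
\end{equation}

For $x\in X$, define $\pi_x\colon B(w+r)\to X$ by $\pi_x(g)=\mu(g)x$. This map
need not be injective. By Lemma~\ref{lem:lift} and commutativity,
\begin{equation}\label{eq:edge}
 \pi_x(\iota(s)g)=s\pi_x(g)=\pi_{sx}(g)
 \qquad\bigl(s\in S,\ \ g,\iota(s)g\in B(w+r)\bigr).
\end{equation}
Applying the first equality along a geodesic from $1$ to $g$, we get
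\begin{equation}\label{eq:lip}
 d(\pi_x(1),\pi_x(g))\le|g|_\Gamma\qquad(g\in B(w+r)).
\end{equation}
Next, if $y=sx$ or $x=sy$, then \eqref{eq:edge} gives $\pi_y(g)=\pi_x(hg)$ for
all $g\in B(w+r-1)$, where $h=\iota(s)$ or $h=\iota(s)^{-1}$, respectively.
Composing at most $r$ such identities shows that, whenever $d(x,y)\le r$, there
is $h\in B(r)$ with
\begin{equation}\label{eq:shift}
 \pi_y(g)=\pi_x(hg)\qquad(g\in B(w)).
\end{equation}

Now run the rule: put
\[
 (i(x),k(x))=\varphi\bigl((\lambda(\pi_x(u)))_{u\in B(w)}\bigr),
 \qquad V_j=\{x\in X:i(x)=j\}\quad(0\le j\le n).
\]
The sets $V_j$ partition $X$. Extend $\lambda\circ\pi_x$ arbitrarily to a
labeling $z_x\colon\Gamma\to[m]$, so that $\varphi_{z_x}(1)=(i(x),k(x))$. By
Proposition~\ref{prop:rule}(i), we can choose $f(x)\in\pi_x(B(D))$ with
$\lambda(f(x))=k(x)$. By \eqref{eq:lip}, $d(\pi_x(1),f(x))\le D$, and therefore
$d(x,f(x))\le\ell+D$.

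Suppose that $x,y\in V_j$ and $d(x,y)\le r$. With $h$ as in \eqref{eq:shift},
we have $\varphi_{z_x}(h)=(j,k(y))$. Proposition~\ref{prop:rule}(ii) gives
$k(x)=k(y)$, that is, $\lambda(f(x))=\lambda(f(y))$. Since
$\pi_y(1)=\pi_x(h)$, we also have
\[
 d(f(x),f(y))\le D+d(\pi_x(1),\pi_x(h))+D\le2D+r.
\]
So $f(x)=f(y)$ by \eqref{eq:lambda}. Thus $f$ is constant on each $r$-component
of $V_j$, and each such component has diameter at most $2(\ell+D)$. This proves
the upper bound with the asserted control.

For sharpness, $M$ acts on $\Gamma$ by bijections, and the Schreier graph is a
Cayley graph of $\Gamma$. It is quasi-isometric to $\Z^n$, and $\asdim\Z^n=n$
\cite{Roe03}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
The relation $0<d(x,y)\le2D+r$ is a Borel graph of degree at most $m-1$. Every
such graph has a proper Borel coloring with $m$ colors
\cite[Proposition~4.6]{KST99}, so we may take $\lambda$ to be Borel. Then $i(x)$
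is determined by the values of the finitely many Borel functions
$x\mapsto\lambda(\mu(u)x)$, $u\in B(w)$. Hence each $V_j$ is Borel.
\end{proof}

\section{Construction of the local rule}\label{sec:rule}

It remains to prove Proposition~\ref{prop:rule}. Fix $r$ and put $E=B(r)$. Then
$E^j=B(jr)$, and the product set $TE$ is the $r$-neighborhood of
$T\subseteq\Gamma$. As $E$ is symmetric, $TE$ misses a set $P$ if and only if
$T$ misses $PE$.

Choose an integer $L\ge1$, a real number $\theta\in(0,1)$, and an integer
$R\ge1$, in this order, so that
\begin{equation}\label{eq:constants}
 |E^L|<\theta^L\binom{L+n+1}{L}
 \qquad\text{and}\qquad
 \theta^R|E^R|<1.
\end{equation}
This is possible by \eqref{eq:growth}. The binomial coefficient is a polynomial
of degree $n+1$ in $L$, so for a large $L$ the first inequality holds at
$\theta=1$, hence also for some $\theta<1$. The second then holds for large
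$R$. We put $D=Rr$.

\subsection{The pieces}

The following sets take the place of balls.

\begin{lemma}\label{lem:piece}
To every $A\subseteq\Gamma$ and $v\in A$ one can assign a set
$P=P(A,v)\subseteq A\cap vE^R$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v\in PE$;
\item $|TE\cap P|\ge\theta|T|$ for every $T\subseteq A\cap PE$;
\item $v^{-1}P$ depends only on $v^{-1}A\cap E^{R+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $v=1$ and then put $P(A,v)=vP(v^{-1}A,1)$. Among the
subsets of $A\cap E^R$, let $P$ minimize
\[
 F(P)=\theta\,|A\cap PE|-|P|.
\]
Break ties by a fixed ordering of the subsets of $E^R$, so that (c) holds.

For (a), suppose that $1\notin PE$, and put $Q_j=(A\cap E^j)\setminus PE$. Then
$Q_0=\{1\}$. For $0\le j<R$, adjoining $Q_j$ to $P$ adds $|Q_j|$ points to $P$,
and adds only points of $Q_{j+1}$ to $A\cap PE$. Hence
\[
 0\le F(P\cup Q_j)-F(P)\le\theta|Q_{j+1}|-|Q_j|.
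\]
It follows that $1\le\theta^R|Q_R|\le\theta^R|E^R|$, contrary to
\eqref{eq:constants}.

For (b), deleting $TE\cap P$ from $P$ removes all of $T$ from $A\cap PE$. Hence
\[
 0\le F(P\setminus TE)-F(P)\le-\theta|T|+|TE\cap P|.\qedhere
\]
\end{proof}

\subsection{One round}

Fix $z\colon\Gamma\to[m]$. A \emphd{round} on a set $Y\subseteq\Gamma$ starts
with $A_1=Y$ and consists of the $m$ steps
\begin{equation}\label{eq:step}
 U_k=\bigcup_{v\in A_k,\ z(v)=k}P(A_k,v),
 \qquad A_{k+1}=A_k\setminus U_kE
 \qquad(k=1,\dots,m).
\end{equation}
We call the sets $P(A_k,v)$ in this union the \emphd{pieces of label $k$}. They
may overlap. Since $U_k\subseteq A_k$, the sets $U_1,\dots,U_m$ lie in $Y$ and
are pairwise more than $r$ apart. Every point of $U_k$ is within distance $D$
of a point $v$ with $z(v)=k$.

The next lemma shows that overlaps cause no loss in
Lemma~\ref{lem:piece}(b).

\begin{lemma}\label{lem:round}
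Let $U=U_1\cup\dots\cup U_m$. Then $|TE\cap U|\ge\theta|T|$ for every finite
$T\subseteq Y$.
\end{lemma}

\begin{proof}
Every $v\in Y$ lies in $PE$ for some piece $P$. Indeed, let $k=z(v)$. If
$v\in A_k$, this follows from Lemma~\ref{lem:piece}(a), and otherwise
$v\in U_{k'}E$ for some $k'<k$.

Only finitely many pieces meet $TE$, because $P(A_k,v)\subseteq vE^R$. List them
as $P_1,\dots,P_p$ so that their labels satisfy $k_1\le\dots\le k_p$. The sets
\[
 T_j=(T\cap P_jE)\setminus(P_1E\cup\dots\cup P_{j-1}E)\qquad(1\le j\le p)
\]
partition $T$. The set $T_jE$ misses $P_1,\dots,P_{j-1}$, and this has two
consequences. First, $T_jE$ misses every piece of label less than $k_j$, so
$T_j\subseteq A_{k_j}\cap P_jE$ and Lemma~\ref{lem:piece}(b) applies to $T_j$
and $P_j$. Second, the subsets $T_jE\cap P_j$ of $TE\cap U$ are pairwise
disjoint. Therefore
\[
 |TE\cap U|\ge\sum_{j=1}^p|T_jE\cap P_j|
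 \ge\theta\sum_{j=1}^p|T_j|=\theta|T|.\qedhere
\]
\end{proof}

\subsection{Counting the rounds}

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
Let $z\colon\Gamma\to[m]$ and put $Y_0=\Gamma$. For $i=0,\dots,n$, let
$U_{i,1},\dots,U_{i,m}$ be the sets produced by a round on $Y_i$, and put
\[
 Y_{i+1}=Y_i\setminus(U_{i,1}\cup\dots\cup U_{i,m}).
\]
We claim that $Y_{n+1}$ is empty. Suppose that $g\in Y_{n+1}$. Then the numbers
\[
 a_{i,j}=\theta^{-j}\,|Y_i\cap gE^j|\qquad(0\le i\le n+1,\ j\ge0)
\]
are all at least $1$. For $i\le n$ and $j\ge1$, Lemma~\ref{lem:round} with
$T=Y_i\cap gE^{j-1}$ gives
\[
 |(Y_i\setminus Y_{i+1})\cap gE^j|\ge\theta\,|Y_i\cap gE^{j-1}|,
 \qquad\text{that is,}\qquad
 a_{i,j}\ge a_{i+1,j}+a_{i,j-1}.
\]
By Pascal's rule and induction, starting from the cases $i=n+1$ and $j=0$, we
obtain $a_{i,j}\ge\binom{j+n+1-i}{j}$. In particular,
\[
 \theta^{-L}|E^L|=a_{0,L}\ge\binom{L+n+1}{L}.
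\]
This contradicts \eqref{eq:constants} and proves the claim.

The sets $U_{i,k}$ therefore partition $\Gamma$. Define $\varphi_z(g)=(i,k)$ for
$g\in U_{i,k}$. Properties (i) and (ii) are the observations made after
\eqref{eq:step}.

Finally, we check that $\varphi_z$ is given by a finite window. By
Lemma~\ref{lem:piece}(c), step \eqref{eq:step} decides whether $g\in U_k$ and
whether $g\in A_{k+1}$ from the restrictions of $z$ and $A_k$ to $gE^{2R+2}$,
by a rule that commutes with translations. There are $(n+1)m$ steps in all, and
each $Y_{i+1}$ is a Boolean combination of sets already constructed. Thus, for
\[
 w=(n+1)m(2R+2)r\ge D,
\]
the value $\varphi_z(g)$ is a function of $(z(gu))_{u\in B(w)}$ alone. This
function is the required map $\varphi$.
\end{proof}

\begin{thebibliography}{CJMST23}

\bibitem[AB26]{AB}
A.~Austad and C.~B\"onicke,
\emph{Polynomial growth and dynamic asymptotic dimension},
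arXiv:2611.21133 (2026).

\bibitem[AGLP89]{AGLP89}
B.~Awerbuch, A.~V.~Goldberg, M.~Luby, and S.~A.~Plotkin,
\emph{Network decomposition and locality in distributed computation},
Proc. 30th IEEE Symposium on Foundations of Computer Science (1989), 364--369.

\bibitem[Bar17]{Bar17}
A.~Bartels,
\emph{Coarse flow spaces for relatively hyperbolic groups},
Compos. Math. \textbf{153} (2017), 745--779.

\bibitem[BY23]{BY}
A.~Bernshteyn and J.~Yu,
\emph{Large-scale geometry of Borel graphs of polynomial growth},
arXiv:2302.04727 (2023).

\bibitem[CJMST23]{CJMST23}
C.~T.~Conley, S.~Jackson, A.~S.~Marks, B.~Seward, and R.~D.~Tucker-Drob,
\emph{Borel asymptotic dimension and hyperfinite equivalence relations},
Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem[DJK94]{DJK94}
R.~Dougherty, S.~Jackson, and A.~S.~Kechris,
\emph{The structure of hyperfinite Borel equivalence relations},
Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

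\bibitem[GJ15]{GJ15}
S.~Gao and S.~Jackson,
\emph{Countable abelian group actions and hyperfinite equivalence relations},
Invent. Math. \textbf{201} (2015), 309--383.

\bibitem[GMRS26]{GMRS}
J.~Greb\'ik, A.~S.~Marks, V.~Rozho\v n, and F.~Shinko,
\emph{Borel dimension growth and hyperfiniteness},
arXiv:2608.22565 (2026).

\bibitem[HW23]{HW}
I.~Hirshberg and J.~Wu,
\emph{Long thin covers and nuclear dimension},
arXiv:2308.12504 (2023).

\bibitem[KST99]{KST99}
A.~S.~Kechris, S.~Solecki, and S.~Todorcevic,
\emph{Borel chromatic numbers},
Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Pap23]{Pap23}
P.~Papasoglu,
\emph{Polynomial growth and asymptotic dimension},
Israel J. Math. \textbf{255} (2023), 985--1000.

\bibitem[Pet12]{Pet12}
G.~Petridis,
\emph{New proofs of Pl\"unnecke-type estimates for product sets in groups},
Combinatorica \textbf{32} (2012), 721--733.

\bibitem[Roe03]{Roe03}
J.~Roe,
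\emph{Lectures on Coarse Geometry},
University Lecture Series 31, Amer. Math. Soc., 2003.

\bibitem[SWY26]{SWY}
F.~Shinko, F.~Weilacher, and J.~Yu,
\emph{Hyperfiniteness of bounded-to-one actions of commutative monoids},
arXiv:2608.18439 (2026).

\bibitem[Wan26]{Wang}
R.~Wang,
\emph{Finite Borel asymptotic dimension of bounded-to-one commutative monoid
actions}, arXiv:2609.17177 (2026).

\bibitem[WYZ26]{WYZ}
J.~Wang, J.~Yu, and J.~Zhu,
\emph{Asymptotic dimension of commutative monoid actions},
arXiv:2609.26954 (2026).

\end{thebibliography}

\end{document}
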